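\documentclass[reqno]{amsart}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}

\title[Murphy's law for rational curves]
{Murphy's law for rational curves on Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every singularity of finite type over $\CC$ occurs, up to smooth
factors, on the space of conics in some smooth Fano hypersurface.
More generally, it occurs for degree $e$ rational curves on a smooth
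degree $d$ hypersurface in $\PP^n$ once $n$ is large and $d$ exceeds
$(1+1/e)n/2$ by a constant.  Also, every projective scheme is
isomorphic to a Fano scheme of linear spaces on a smooth cubic
hypersurface.  By contrast, Murphy's law fails for maps from $\PP^1$
to smooth varieties of bounded dimension.
\end{abstract}

\maketitle

\section{Statement of results}

All schemes are over $\CC$.  For a closed subscheme $X\subset\PP^n$,
write $F_k(X)$ for the Fano scheme of $k$-planes in $X$ and $R_e(X)$
for the Hilbert scheme of smooth rational curves of degree $e$ in $X$.
If $X$ is a smooth hypersurface of degree $d$, then $R_e(X)$ has
expected dimension $e(n+1-d)+n-4$, and it is a local complete
intersection wherever it has that dimension.  The expected dimension
is known to be correct in the following cases.
\begin{enumerate}
\item[(i)]
The hypersurface is general and $d\leq n-2$.  This is due to Riedl and
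Yang \cite{RY}, after Harris, Roth and Starr \cite{HRS}.
\item[(ii)]
The hypersurface is smooth and $n$ is large compared to $d$.  This is
due to Coskun and Starr for cubics \cite{CS} and to Browning and Vishe
in general \cite{BV}.  See \cite{BS,GH,Mi} for later work on the
dimension and the singularities of these spaces.
\item[(iii)]
The hypersurface is smooth, $e=1$ and $n\geq 2d-4$.  This is due to
Beheshti and Riedl \cite{BR}.
\end{enumerate}
On special smooth Fano hypersurfaces the dimension can be too large.
The problem treated here is whether smoothness and the Fano condition
place any restriction at all on the singularities of $R_e(X)$.

Following Vakil \cite{V}, a \emph{singularity type} is a class of
pointed schemes of finite type for the equivalence relation generated
by smooth pointed morphisms.  A collection of schemes satisfies
\emph{Murphy's law} if every singularity type occurs on one of them.
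Vakil proved Murphy's law, over $\mathbb{Z}$, for Hilbert schemes of
smooth curves in projective spaces.  In genus $0$ those Hilbert
schemes are smooth.  Our main result shows that a single equation is
enough to restore Murphy's law in genus $0$.

\begin{thm} \label{thm-main}
For every nonempty projective scheme $Z$ there is a constant $c$ with
the following property.  For all $n\geq c$ and $d>n/2+c$ there are a
smooth degree $d$ hypersurface $X\subset\PP^n$ and an integer $k\geq3$
such that, for every $e\geq 1$ satisfying
\begin{equation} \label{eq-range}
d\geq \Bigl(1+\frac1e\Bigr)\frac n2+c,
\end{equation}
some open subscheme $U\subset R_e(X)$ has a smooth surjective morphism
to $Z$.  Zariski locally on $Z$, the scheme $U$ is an open subscheme
of $Z\times R_e(\PP^k)$.
\end{thm}

The inequality has a simple meaning.  A smooth hypersurface can
contain a linear space of dimension $k=\lfloor (n-1)/2\rfloor$.  The
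degree $e$ rational curves in that linear space form a family of more
than the expected dimension exactly when
$$
de+1>(n-k)(e+1).
$$
Up to the constant, this is \eqref{eq-range}.  So every singularity
appears shortly after this well known example does.  We prove no
converse to Theorem~\ref{thm-main}.  For $e=1$, however, the
Debarre--de Jong conjecture (see \cite{BR,Y}) says that $F_1(X)$ has
the expected dimension whenever $d\leq n$, and this implies that
\eqref{eq-range} is optimal up to the constant.

The theorem comes from a comparison between curves on a cone and
curves on a smooth hypersurface containing the cone.

\begin{prop} \label{prop-cone}
Let $\Sigma\subset\PP^{a-1}$ be the zero scheme of $\rho$ quadrics and
put $c=3\rho+4a+6$.  Let $n\geq c$ and $N=\lfloor (n+1)/2\rfloor$.  Let
$$
S\subset\PP^{N-1}\subset\PP^n
$$
be the cone defined by the same quadrics, with vertex
$P\cong\PP^{N-a-1}$.  Assume \eqref{eq-range}, and let $X$ be defined
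by a general degree $d$ form in the ideal generated by these quadrics
and the linear equations of $\PP^{N-1}$.  Then $X$ is smooth, and
there is an open subset $H\subset R_e(\PP^n)$ meeting $R_e(P)$ such
that
$$
R_e(X)\cap H=R_e(S)\cap H
$$
as schemes.
\end{prop}

For $e\geq2$ the range \eqref{eq-range} contains Fano hypersurfaces of
every index.

\begin{cor} \label{cor-main}
Fix $e\geq2$ and $\iota\geq1$.  Let $X$ range over the smooth Fano
hypersurfaces of index $n+1-d=\iota$.
\begin{enumerate}
\item[(i)]
The schemes $R_e(X)$ satisfy Murphy's law.  So do the Kontsevich
spaces $\overline{\mathcal{M}}_{0,0}(X,e)$ and the schemes
$\Mor_e(\PP^1,X)$.
\item[(ii)]
Every projective variety which is not uniruled is birational to the
maximal rationally connected quotient of an irreducible component of
some $R_e(X)$.
\end{enumerate}
\end{cor}

For linear spaces no smooth factor is needed, and the degree may be as
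small as $3$.

\begin{thm} \label{thm-Fano}
Let $Z$ be a nonempty projective scheme.  For all but finitely many
pairs $(k,d)$ with $k\geq1$ and $d\geq3$, there is a smooth
hypersurface $X$ of degree $d$ with $F_k(X)\cong Z$.  In particular,
$Z$ is a Fano scheme of a smooth cubic hypersurface.
\end{thm}

This is analogous to Reineke's theorem that every projective variety
is a quiver Grassmannian \cite{R}.  When $k$ is fixed and $d$ is large
it follows from a Bertini argument in the spirit of \cite{KA}.  The
main case is that of fixed $d$.

Finally, the dimension of $X$ in Theorem~\ref{thm-main} has to grow
with $Z$, even if $X$ is allowed to be any smooth variety and $e$ is
unbounded.

\begin{thm} \label{thm-bounded}
Let $D\geq1$ and $M\geq 12D^3$.  Let $Y\subset\mathbb{A}^M$ be the zero
scheme of $M$ general quadratic forms.  Then the singularity type of
$(Y,0)$ does not occur on $\Mor(\PP^1,X)$ for any smooth projective
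variety $X$ of dimension at most $D$.
\end{thm}

Theorem~\ref{thm-bounded} says nothing about reducible curves.

\begin{ques}
Is there a single smooth projective variety whose genus $0$ Kontsevich
spaces have every singularity type defined over $\mathbb{Q}$?
\end{ques}

\section{Cones over Segre varieties} \label{sec-cones}

\subsection{Equations} \label{subsec-eq}

Let $Z$ be a nonempty projective scheme.  After a Veronese embedding
of large degree, as in \cite{Mu}, we may assume that
$Z\subset\PP^{m-1}$ with $m\geq4$, that $Z$ is the zero scheme of
finitely many quadratic forms, and that $Z$ contains no line.  We use
the same letter for a quadratic form and for its symmetric bilinear
form.

Let $u=(u_{i\alpha})$ be an $m\times b$ matrix of variables with
columns $u_1,\dots,u_b$.  Consider the following quadrics in $u$:
\begin{enumerate}
\item[(a)] the $2\times2$ minors of $u$;
\item[(b)] the forms $q(u_\alpha,u_\beta)$, where $q$ is one of the
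equations of $Z$ and $1\leq\alpha\leq\beta\leq b$.
\end{enumerate}
The minors define the Segre variety of matrices $u=z\otimes x$, on
which the forms (b) become $q(z)x_\alpha x_\beta$.  Hence these
quadrics define the scheme $Z\times\PP^{b-1}$.

Take $b=m$ and call the quadrics $g_1,\dots,g_\rho$.  Each involves at
most two columns of $u$.  Add variables $w_1,\dots,w_p$, and put
$$
N=m^2+p,\qquad k=m+p-1.
$$
Let $L=\PP^{N-1}$ have coordinates $(u,w)$.  Let $S\subset L$ be the
zero scheme of the $g_j$.  It is a cone with vertex $P=\{u=0\}$.  For
$z\in\PP^{m-1}$ define the $k$-plane
$$
\Lambda_z=\{(z\otimes x,w)\mid x\in\CC^m,\ w\in\CC^p\}\supset P.
$$
The map $z\mapsto\Lambda_z$ is a closed immersion of $\PP^{m-1}$ in the
Grassmannian $\GG(k,L)$.  We use it to regard $Z$ as a closed subscheme
of $F_k(S)$.  The restriction $\Lambda\to Z$ of the universal plane is
a Zariski locally trivial $\PP^k$-bundle.  Both
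$\Lambda\setminus(Z\times P)$ and $S\setminus P$ are the total space of
$\OO(1,1)^{\oplus p}$ over $Z\times\PP^{m-1}$, so
\begin{equation} \label{eq-iso}
\Lambda\setminus(Z\times P)\cong S\setminus P.
\end{equation}

\begin{lem} \label{lem-rigid}
Let $Y\to B$ be a smooth projective morphism whose fibers are
projective spaces.  Let $\pi:Y\to Z$ be a morphism such that
$\pi^*\OO_Z(1)$ is trivial on every fiber.  Then $\pi$ factors uniquely
through $B$.
\end{lem}

\begin{proof}
By cohomology and base change, $\pi^*\OO_Z(1)$ and its $m$ generating
sections are pulled back from $B$.  The resulting morphism
$B\to\PP^{m-1}$ is unique, and it factors through $Z$, because $Y\to B$
is faithfully flat.
\end{proof}

\subsection{Linear spaces} \label{subsec-lin}

\begin{lem} \label{lem-matrices}
Let $R$ be a vector space of $m\times m$ matrices of dimension
$r\geq m$.  Let $\delta$ be the dimension of the span of
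$g_1|_R,\dots,g_\rho|_R$.  If $\delta\leq r-m$, then
$R=z\otimes\CC^m$ for some $z\in Z$.
\end{lem}

\begin{proof}
Suppose $R$ contains a matrix $u^0$ of rank at least $2$.  We claim
that the common kernel of the derivatives of the minors at $u^0$ has
dimension at most $3$.  The span of the minors is invariant under row
and column operations, so for this claim we may take
$u^0=\mathrm{diag}(1,\dots,1,0,\dots,0)$.  For $v$ in the kernel and
$h\in\{1,2\}$, the minor with rows $h,i$ and columns $h,\alpha$ gives
$$
v_{i\alpha}+u^0_{i\alpha}v_{hh}=0\qquad(i\neq h,\ \alpha\neq h).
$$
So $v$ is determined by $v_{11},v_{12},v_{21}$, which proves the claim.
It follows that $\delta\geq r-3>r-m$, a contradiction.

Thus every matrix in $R$ has rank at most $1$.  Such a space lies in
some $z\otimes\CC^m$ or in some $\CC^m\otimes x$.  Since $r\geq m$, it
equals that space and $\delta=0$.  The forms (b) now exclude the second
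case, because $Z\neq\PP^{m-1}$.  In the first case they give $z\in Z$.
\end{proof}

\begin{lem} \label{lem-singular}
Assume $p\geq\rho$ and $d\geq3$.  Let $X_0\subset L$ be the
hypersurface defined by
$$
C=\sum_{j=1}^\rho w_j^{d-2}g_j(u).
$$
Then $F_k(X_0)=Z$ as closed subschemes of $\GG(k,L)$.
\end{lem}

\begin{proof}
Since $S\subset X_0$, we have $Z\subset F_k(X_0)$.

We first compare closed points.  Let $V\subset\CC^N$ be a subspace of
dimension $m+p$ on which $C$ vanishes.  Let $R$ be its projection to
the space of matrices, and define $r$ and $\delta$ as in
Lemma~\ref{lem-matrices}.  Then $W=V\cap\{u=0\}$ has codimension
$r-m\geq0$ in $\CC^p$.  For $(u,w')\in V$ and $w\in W$, the coefficient
of $t^{d-2}$ in $C(u,w'+tw)=0$ gives
$$
\sum_j w_j^{d-2}g_j(u)=0.
$$
So every vector $(w_1^{d-2},\dots,w_\rho^{d-2})$ with $w\in W$ is a
linear relation among the $g_j|_R$.  Raising coordinates to a positive
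power is a finite map, so these vectors form a variety of dimension at
least $\rho-(r-m)$.  The space of relations has dimension
$\rho-\delta$.  Hence $\delta\leq r-m$.  By Lemma~\ref{lem-matrices} we
get $R=z\otimes\CC^m$ with $z\in Z$.  Then $W=\CC^p$ and
$\PP V=\Lambda_z$.

It remains to show that every point of $F_k(X_0)$ with values in a
local Artin $\CC$-algebra $A$ belongs to $Z(A)$.  Renumbering the rows,
assume that the underlying closed point of $Z$ has nonzero first
coordinate.  Let $x=(x_\alpha)$ be the first row of $u$.  The plane over
$A$ is a graph
$$
u=\phi(x)+\sum_{h=1}^p w_h\psi^h,
$$
where $\phi$ is $A$-linear, $\phi(x)$ has first row $x$, and each
matrix $\psi^h$ has first row zero.  Substitute this into $C=0$ and
separate the terms by their degree in $x$.

The terms of degree $2$ give $g_j(\phi(x))=0$ for all $j$.  In
particular $x_\alpha\phi_{i\beta}=x_\beta\phi_{i\alpha}$, so that
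$\phi(x)=z\otimes x$ for some $z\in A^m$ with $z_1=1$.  The forms (b)
give $z\in Z(A)$.

The terms of degree $1$ give
$$
\sum_{j,h}w_j^{d-2}w_h\,\ell_{jh}=0,
\qquad \ell_{jh}=g_j(z\otimes x,\psi^h).
$$
Hence $\ell_{jh}=0$, except possibly when $d=3$, $h\leq\rho$ and
$h\neq j$, in which case $\ell_{jh}=-\ell_{hj}$.  The linear form
$\ell_{hj}$ involves $x_\alpha$ only if column $\alpha$ occurs in
$g_h$.  Therefore, for each $h$, there is a set $J_h$ of at most two
indices such that every $\ell_{jh}$ involves only the $x_\alpha$ with
$\alpha\in J_h$.

Given $h$, $i\neq1$ and $\beta$, choose $\alpha\notin J_h\cup\{\beta\}$.
This is possible because $m\geq4$.  If $g_j$ is the minor with rows
$1,i$ and columns $\alpha,\beta$, then
$$
\pm2\ell_{jh}=x_\alpha\psi^h_{i\beta}-x_\beta\psi^h_{i\alpha}.
$$
The coefficient of $x_\alpha$ must vanish.  So every $\psi^h$ is zero,
and the plane is $\Lambda_z$.
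\end{proof}

\subsection{Smoothness} \label{subsec-sm}

The next lemma is an elementary variant of the Bertini theorems of
\cite{KA}.

\begin{lem} \label{lem-smooth}
Let $L\subset\PP^n$ be the zero locus of coordinates $y_1,\dots,y_l$,
and assume $l>\dim L$.  Let $C$ be any form of degree $d\geq2$ on
$\PP^n$.  For general forms $G_i$ of degree $d-1$, the form
$F=C+\sum_i y_iG_i$ defines a smooth hypersurface.
\end{lem}

\begin{proof}
The linear system spanned by these forms has no base point outside
$L$, so Bertini's theorem gives smoothness there.  On $L$, the
derivatives $\partial F/\partial y_i=\partial C/\partial y_i+G_i$ are
$l$ general forms.  They have no common zero because $l>\dim L$.
\end{proof}

\subsection{Multiplication maps} \label{subsec-mult}

Let $S\subset\PP^n$ now be any subscheme defined by forms
$f_1,\dots,f_\nu$ of positive degrees $d_1,\dots,d_\nu$.  Let $X$ be
defined by a form $F=\sum_i A_if_i$ of degree $d$.  Let $\mathcal{H}$
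be either $\GG(k,n)$ or $R_e(\PP^n)$.  For $[Y]\in\mathcal{H}$ put
$$
T_Y:\bigoplus_{i=1}^\nu H^0(Y,\OO(d_i))\longrightarrow H^0(Y,\OO(d)),
\qquad (\xi_i)\longmapsto\sum_i A_i|_Y\,\xi_i.
$$

\begin{lem} \label{lem-transfer}
The set $H\subset\mathcal{H}$ where $T_Y$ is injective is open.  On
$H$, the closed subschemes defined by $Y\subset S$ and by $Y\subset X$
are equal.
\end{lem}

\begin{proof}
The higher cohomology of the sheaves involved vanishes, so the maps
$T_Y$ are the fibers of a map $T$ of vector bundles on $\mathcal{H}$.
The first subscheme is the zero scheme of the section
$\sigma=(f_i|_Y)$, and the second is the zero scheme of $T\sigma$.  Near
a point where $T$ is injective on the fiber, it has a left inverse.
\end{proof}

The same formula defines a map $T_\varphi$ for every morphism
$\varphi:\PP^1\to\PP^n$.  Its injectivity is an open condition on
$\varphi$ and on the $A_i$, so it can be tested on a monomial example.

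\begin{lem} \label{lem-packing}
Let $p\geq2$, $e\geq1$ and $\gamma=\lceil e/(p-1)\rceil$.  Assume
$0<d_i<d$ for all $i$, and
\begin{equation} \label{eq-packing}
(d_1+\dots+d_\nu)e+(\nu-1)\gamma\leq de.
\end{equation}
Then there are a morphism $\varphi:\PP^1\to\PP^{p-1}$ of degree $e$ and
monomials $A_i$ of degree $d-d_i$ on $\PP^{p-1}$ for which $T_\varphi$
is injective.
\end{lem}

\begin{proof}
Identify $H^0(\PP^1,\OO(j))$ with the polynomials in $t$ of degree at
most $j$.  Define $\varphi$ by
$$
w_h=t^{b_h},\qquad b_h=\min\{(h-1)\gamma,e\},\qquad 1\leq h\leq p.
$$
Since $b_1=0$ and $b_p=e$, this is a morphism of degree $e$.  For
$j\geq1$, let $E_j$ be the set of exponents of $t$ obtained by pulling
back monomials of degree $j$.  It contains $ie+b_h$ for $0\leq i<j$.  So
it contains $0$ and $je$, and its consecutive elements differ by at
most $\gamma$.

Put $s_1=0$, and let $s_{i+1}$ be the least element of $E_{d-d_{i+1}}$
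greater than $s_i+d_ie$.  We check by induction that $s_i$ exists and
satisfies
$$
s_i+d_ie\leq(d_1+\dots+d_i)e+(i-1)\gamma.
$$
For $i<\nu$, this inequality and \eqref{eq-packing} give
$s_i+d_ie<(d-d_{i+1})e$.  So $s_{i+1}$ exists and is at most
$s_i+d_ie+\gamma$, as required.

Choose $A_i$ with $\varphi^*A_i=t^{s_i}$.  Then $T_\varphi$ maps its
$i$-th summand isomorphically onto the span of the powers $t^j$ with
$s_i\leq j\leq s_i+d_ie$.  These intervals are disjoint.
\end{proof}

\section{Proofs} \label{sec-proofs}

\begin{proof}[Proof of Proposition~\ref{prop-cone}]
Put $p=N-a$ and $l=n+1-N$.  Let $g_1,\dots,g_\rho$ be the quadrics, and
let $y_1,\dots,y_l$ be the equations of $\PP^{N-1}$.  The equation of
$X$ is
$$
F=\sum_{j=1}^\rho A_jg_j+\sum_{i=1}^l G_iy_i
$$
with general coefficients $A_j$ and $G_i$.  Since $l\geq N$,
Lemma~\ref{lem-smooth} shows that $X$ is smooth.

We have $N\geq n/2\geq\rho+2a+3$ and $l\leq N+1$.  Hence $p\geq4$ and
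$\rho+l\leq2(p-1)$.  Also $l\leq n/2+1$, and
$\gamma=\lceil e/(p-1)\rceil$ satisfies $\gamma/e\leq1/e+1/(p-1)$.
Therefore
$$
2\rho+l+(\rho+l)\frac\gamma e
\leq\Bigl(1+\frac1e\Bigr)l+3\rho+2
\leq\Bigl(1+\frac1e\Bigr)\frac n2+3\rho+4\leq d.
$$
So Lemma~\ref{lem-packing} applies to the vertex $P=\PP^{p-1}$, with
$\rho$ of the $d_i$ equal to $2$ and $l$ of them equal to $1$.  It gives
a degree $e$ morphism $\varphi:\PP^1\to P$ and special coefficients for
which $T_\varphi$ is injective.

The space of degree $e$ morphisms to $P$ is irreducible.  Its general
member is an embedding, because $\dim P\geq3$.  So for the same
coefficients, $T_Y$ is injective for some $[Y]\in R_e(P)$.  For this
$Y$, the map $T_Y$ is then injective for general coefficients.  Take for
$H$ the open set of Lemma~\ref{lem-transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Proposition~\ref{prop-cone} to $\Sigma=Z\times\PP^{m-1}$, with
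$a=m^2$ and the quadrics $g_1,\dots,g_\rho$ of
Subsection~\ref{subsec-eq}.  This defines $c$.  The cone $S$, the
integer $k$ and the bundle $\Lambda\to Z$ are those of that subsection,
with $p=N-m^2$.  Each $e$ satisfying \eqref{eq-range} imposes a dense
open condition on $F$.  As $\CC$ is uncountable, one smooth $X$
satisfies all of these conditions.

Fix such an $e$.  Let $R_e(\Lambda/Z)$ be the relative Hilbert scheme of
smooth rational curves of degree $e$.  Locally on $Z$ it is
$Z\times R_e(\PP^k)$, and $R_e(\PP^k)$ is smooth and irreducible.  Let
$U'\subset R_e(\Lambda/Z)$ be the open subscheme of curves disjoint from
$P$.

By \eqref{eq-iso} there is a morphism $\pi:S\setminus P\to Z$.  The
curves in $S\setminus P$ on which $\pi^*\OO_Z(1)$ has degree zero form
an open subscheme of $R_e(S)$.  By Lemma~\ref{lem-rigid} and
\eqref{eq-iso}, this subscheme represents the same functor as $U'$.
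Thus $U'$ is open in $R_e(S)$, and
$$
U=U'\cap H
$$
is open in $R_e(S)\cap H=R_e(X)\cap H$.

It remains to see that $U\to Z$ is surjective.  Let $z\in Z$.  The set
$U'$ meets $R_e(\Lambda_z)$ because $P$ has codimension $m\geq2$ in
$\Lambda_z$.  The set $H$ meets $R_e(\Lambda_z)$ because it meets
$R_e(P)$.  Since $R_e(\Lambda_z)$ is irreducible, $U$ meets it as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
For any $Z$ and all large $n$, the degree $d=n+1-\iota$ is at least
$3n/4+c$.  So \eqref{eq-range} holds for every $e\geq2$.

Every singularity type occurs on a projective scheme $Z$, namely the
closure of an affine representative.  By Theorem~\ref{thm-main} it then
occurs on $R_e(X)$.  This scheme is open in the Kontsevich space, and
the embeddings in $\Mor_e(\PP^1,X)$ form a $\mathrm{PGL}_2$-torsor over
it.  This proves (i).

If $Z$ is a variety, then $U$ is integral.  Its closure is an
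irreducible component of $R_e(X)$ birational to $Z\times R_e(\PP^k)$.
The second factor is unirational, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Fano}]
It suffices to treat two cases: fixed $k$ with $d$ large, and $k$
larger than a bound depending only on $Z$ with $d\geq3$ arbitrary.

\smallskip
\emph{Fixed $k$.}  Put $N=m(k+1)$ and $n=2N-1$, and let
$$
S=Z\times\PP^k\subset\PP^{N-1}\subset\PP^n.
$$
On a $k$-plane in $S$, the bundles $\OO(1,0)$ and $\OO(0,1)$ have
nonnegative degrees with sum $1$.  The first degree is $0$, because $Z$
contains no line.  By Lemma~\ref{lem-rigid}, every family of $k$-planes
in $S$ is pulled back from the family $S\to Z$ by a unique morphism.
Thus $F_k(S)\cong Z$.

By Subsection~\ref{subsec-eq}, $S$ is defined by quadrics and linear
forms $f_i$.  Let $F=\sum A_if_i$ have degree $d$ and general
coefficients.  It defines a smooth hypersurface $X$ by
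Lemma~\ref{lem-smooth}.  Given a $k$-plane $Y$ and a nonzero $\xi$ in
the source of $T_Y$, the equation $T_Y\xi=0$ imposes at least
$h^0(Y,\OO(d-2))\geq d-1$ independent linear conditions on the $A_i$.
The pairs $(Y,\xi)$ form a variety whose dimension does not depend on
$d$.  So for large $d$ the map $T_Y$ is injective for every $Y$.
Lemma~\ref{lem-transfer} gives $F_k(X)=F_k(S)$.

\smallskip
\emph{Large $k$.}  Put $p=k+1-m$ and $s=m^2-m$, so that the space $L$
of Subsection~\ref{subsec-eq} has $N=k+1+s$ coordinates.  Assume $k$ is
so large that $p\geq\rho$ and
\begin{equation} \label{eq-k}
\frac{(k+2)(k+3)}6>N(s+3)+m+\rho.
\end{equation}
Put $n=2N-1$, and embed $L$ in $\PP^n$ as the zero locus of new
coordinates $y_1,\dots,y_N$.  Let $X$ be defined by
$$
F=C+\sum_{i=1}^N y_iG_i,
$$
where $C$ is the form of Lemma~\ref{lem-singular} and the $G_i$ are
general of degree $d-1$.  By Lemma~\ref{lem-smooth}, $X$ is smooth.  We
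show that $F_k(X)=F_k(X_0)$ by two dimension counts, stratified by rank
in the manner of \cite{DM}.

Let $h(r)$ be the dimension of the degree $d$ part of the ideal
generated by $r$ independent linear forms on $\PP^k$.  Then
$h(r)=\sum_{i=0}^{r-1}\binom{k-i+d-1}{d-1}$ is a sum of decreasing
terms, and $h(k+1)=\binom{k+d}{d}\geq\binom{k+3}{3}$.  So for
$1\leq r\leq k+1$, inequality \eqref{eq-k} gives
\begin{equation} \label{eq-h}
h(r)\geq\frac{r}{k+1}\binom{k+3}{3}>r\bigl(N(s+3)+m+\rho\bigr).
\end{equation}

First consider the $k$-planes on which the $y_i$ span a space of
dimension $r\geq1$.  They form a variety of dimension at most
$$
(k+1-r)(s+r)+r(n-k)\leq rN(s+3).
$$
For each such plane, the set of $(G_i)$ for which it lies in $X$ is
empty or has codimension $h(r)$.  By \eqref{eq-h}, none of them lies in
$X$.  Thus $F_k(X)$ and $F_k(X_0)=Z$ have the same closed points.

Next we compare the scheme structures.  Near a point of $Z$, take $w$
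and a suitable row $x$ of $u$ as coordinates on the $k$-planes.  Let
$V_j$ be the space of forms of degree $j$ in $(x,w)$.  The
corresponding chart of $\GG(k,n)$ is $\Omega\times V_1^N$.  Here
$\Omega$ is a chart of $\GG(k,L)$, and $\eta=(\eta_i)\in V_1^N$ records
the restrictions of the $y_i$.  The form $C$ does not involve $y$, so
restricting it to the planes defines a morphism $\sigma:\Omega\to V_d$.
By Lemma~\ref{lem-singular}, the coordinates of $\sigma$ generate the
ideal of $Z$ in $\Omega$.

The inclusions $Z\subset\PP^{m-1}\subset\GG(k,L)$ show that this ideal
is locally generated by at most $\dim\GG(k,L)+\rho\leq Ns+\rho$
elements.  By Nakayama's lemma, after shrinking $\Omega$ it is generated
by certain coordinates $\sigma_1,\dots,\sigma_\mu$ of $\sigma$, with
$\mu\leq Ns+\rho$.  Expressing the other coordinates in terms of these,
we get $\sigma=\sum_j\sigma_j\tau_j$, where
$\tau_1,\dots,\tau_\mu:\Omega\to V_d$ are linearly independent at every
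point.  Finitely many such sets $\Omega$ cover $Z$, and none of these
choices depends on the $G_i$.  For a plane $Y$ in the chart,
\begin{equation} \label{eq-restrict}
F|_Y=\sum_{j=1}^\mu\sigma_j\tau_j+\sum_{i=1}^N\eta_i\,G_i|_Y.
\end{equation}

For $z\in Z\cap\Omega$, let $W_z$ be the span of the $\tau_j(z)$.  If the
$\eta_i$ span a space of dimension $r\geq1$, the condition
$$
\sum_i\eta_i\,G_i|_{\Lambda_z}\in W_z
$$
has codimension at least $h(r)-\mu$ in the space of all $(G_i)$.  The
pairs $(z,\eta)$ of this kind form a variety of dimension at most
$m+2Nr$.  By \eqref{eq-h}, for general $G_i$ the condition holds for no
such pair.  Hence the right side of \eqref{eq-restrict}, viewed as a
linear map in $(\sigma_1,\dots,\sigma_\mu,\eta)$, is injective at every
point of $Z\cap\Omega$.  It therefore has a left inverse near each such
point.  So the equation $F|_Y=0$ defines locally the same scheme as
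$\sigma_1=\dots=\sigma_\mu=0$, $\eta=0$.  This scheme is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bounded}]
Recall that the \emph{border rank} of a trilinear form is the least
$\beta$ such that the form is a limit of sums of $\beta$ products of
three linear forms.  Its \emph{flattenings} are the three bilinear forms
obtained by grouping two of its arguments together.  The border rank
and the ranks of the flattenings cannot increase on restriction to
subspaces.  They are unchanged by pullback along surjections.

Let $(\OO,\mm)$ be the local ring of a scheme at a closed point, with
tangent space $V$.  Put
$$
Q=\ker\bigl(\Sym^2V^\vee\to\mm^2/\mm^3\bigr).
$$
There is a tautological trilinear form $(v,v',q)\mapsto q(v,v')$ on
$V\times V\times Q$.  A smooth morphism adjoins power series variables
to the completion of $\OO$, and this pulls the form back along
surjections.  So its border rank and flattening ranks are invariants of
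the singularity type.

For $(Y,0)$ the flattenings have rank at most $M$.  The trilinear forms
on $\CC^M\times\CC^M\times\CC^M$ of border rank at most $2MD^3$ form a
closed set of dimension at most $6M^2D^3$.  The $M$-tuples of quadratic
forms make up a space of the larger dimension $M^2(M+1)/2$.  So for
$(Y,0)$ the border rank exceeds $2MD^3$.  It is therefore enough to
prove the following: at a point $[f]\in\Mor(\PP^1,X)$ where the
flattenings have rank at most $M$, the border rank is at most $2MD^3$.

Put $E=f^*T_X$, so that $V=H^0(\PP^1,E)$.  The space $Q$ is computed by
the Atiyah class of $T_X$, as in \cite{K}.  We recall the argument.  Let
$A$ be the quotient of $\Sym V^\vee$ by the terms of degree at least
$3$, and let $J=\Sym^2V^\vee\subset A$.  For a subspace $Q'\subset J$,
the universal first order deformation of $f$ over $A/J$ lifts to $A/Q'$
if and only if $Q\subset Q'$.  It also lifts if and only if its
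obstruction class $o\in H^1(E)\otimes J$ vanishes modulo $Q'$.  Hence
$Q$ is the image of $o:H^1(E)^\vee\to J$.

To compute $o$, cover $X$ by open sets with \'etale coordinates
$x^\alpha$.  Let $v\in H^0(E)\otimes V^\vee$ be the universal section.
On the preimage of each open set, the rule
$x^\alpha\mapsto f^*x^\alpha+dx^\alpha(v)$ defines a lift over $A$.  By
Taylor's formula, on an overlap this lift sends $x^\beta$ to
$$
f^*x^\beta+dx^\beta(v)+\frac12\sum_{i,j}
f^*\Bigl(\frac{\partial^2x^\beta}{\partial x^\alpha_i\,\partial x^\alpha_j}\Bigr)
dx^\alpha_i(v)\,dx^\alpha_j(v).
$$
By the chain rule, the last terms define a \v{C}ech cocycle with values
in $\mathcal{H}om(\Sym^2E,E)$.  If $\theta$ is its class, then
$o=\theta(v,v)$.  So the tautological form, pulled back along the
surjection $H^1(E)^\vee\to Q$, is
$$
\Theta(v,v',\omega)=\langle\omega,\theta(v,v')\rangle.
$$

Write $E=\bigoplus_i\OO(a_i)$, with at most $D$ summands.  Let $B_j$ be
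the space of binary forms of degree $j$.  Then $V=\bigoplus_iB_{a_i}$,
and $H^1(E)^\vee=\bigoplus_iB_{-a_i-2}$ by Serre duality.  Accordingly
$\Theta$ is a sum of at most $D^3$ blocks, each of the shape
$$
B_a\times B_b\times B_c\to\CC,\qquad
(\xi_1,\xi_2,\xi_3)\mapsto\lambda(\xi_1\xi_2\xi_3),
$$
where $\lambda$ is a linear functional on $B_{a+b+c}$.  Each block is a
restriction of $\Theta$, so its flattenings have rank at most $M$.

Fix a nonzero block, and order its arguments so that $a\geq b\geq c$.
Let $\beta$ be the least integer such that $\lambda$ is a limit of linear
combinations of $\beta$ point evaluations.  By Sylvester's theorem on
binary forms \cite[\S1.3]{IK}, the pairing
$(\xi,\xi')\mapsto\lambda(\xi\xi')$ on $B_a\times B_{b+c}$ has rank
$\min\{a+1,b+c+1,\beta\}$.  Multiplication $B_b\otimes B_c\to B_{b+c}$ is
surjective, so this number is a flattening rank of the block.  Thus
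$$
\min\{a+1,\ b+c+1,\ \beta\}\leq M.
$$
The border rank of the block is at most $\beta$.  It is also at most
$b+c+1$, because $\xi_2\xi_3$ is a linear function of its values at
$b+c+1$ points.  Since $b+c+1\leq2(a+1)$, the block has border rank at
most $2M$.  Summing over the blocks, $\Theta$ has border rank at most
$2MD^3$.
\end{proof}

\end{document}
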